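\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\tR}{\tilde R}

\begin{document}

\title{Fusion Matrices of All Orders for the Eight Vertex Model\\
and Their Reduction at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the fusion matrices of the eight vertex model in closed form for
every order $j$. After an explicit similarity transformation the two matrices
which flip the spin are tridiagonal with factored elements, and each element of
the other two is a single terminating sum. This extends to all orders the form
found by Fabricius and McCoy for $j=3,4,5$. At a root of unity of order $L$ we
exhibit the reduction of the matrices of order $sL+r$ to $s+1$ blocks of order
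$r$ and $s$ blocks of order $L-r$. We prove that the blocks are irreducible, and
that the corresponding representation of Sklyanin's algebra is indecomposable
whenever $L$ does not divide $j$.
\end{abstract}

\section{Introduction}

Baxter \cite{bax72} obtained the spectrum of the 8 vertex transfer matrix from a
functional equation. That transfer matrix is now known to be the member $j=2$ of
a commuting family $T^{(j)}(v)$, each member of which is the trace of a product
of $j\times j$ ``fusion matrices'' $R^{(j)}(\mu,\nu)(v)$ \cite{krs,djkmo}. For
generic values of the parameter $\eta$ the recursion which links the $T^{(j)}$
never ends. It closes at the roots of unity
\begin{equation}
\eta=\frac{m_1K}{L},\qquad L\geq 2,\qquad \gcd(m_1,L)=1 .
\label{root}
\end{equation}

For the chiral Potts model the corresponding local matrices were given for all
orders by Baxter, Bazhanov and Perk \cite{bbp}. Fabricius and McCoy \cite{fm}
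carried the functional equations of that model over to the 8 vertex model. With
the help of Baxter's matrix $Q$ they related $T^{(L+1)}$ to $T^{(L-1)}$, and they
inferred that $R^{(L+1)}$ should become block triangular when (\ref{root}) holds.
They confirmed this for the orders 3, 4 and 5, using similarity transformations
found case by case. Their transformed matrices were unexpectedly simple, and they
proposed that this form be extended to arbitrary $j$.

Several other descriptions of the fusion matrices are available. They represent
Sklyanin's difference operators \cite{sk} on a space of theta functions
\cite{has,cds}. The fused weights of the SOS model are known in closed form
\cite{djkmo}, but they refer to bases which change with a height variable. In a
fixed basis the matrix elements have, to our knowledge, been given only for
particular small orders \cite{fm,konno} or as the exponentially long sums of the
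fusion construction (for a recent example see ref.~\cite{mik}). At roots of
unity Belavin and Jimbo \cite{bj} (see also ref.~\cite{ybs}) obtained central
elements from a two dimensional piece of the $L$-fold fusion. The closure of the
recursion has been derived from the $TQ$ equation \cite{fm,roan,bm}, and for the
6 vertex model from the local matrices \cite{nep}.

In this paper we solve the problem posed by Fabricius and McCoy. We give the
similarity transformation and all elements of the transformed matrices for every
$j$. We then determine the complete reduction at roots of unity, not only for
$j=L+1$ but for every order. No $Q$ matrix is used, and the separate conjecture
of ref.~\cite{fm} on Baxter's $Q$ is not treated here.

In sec.~2 we recall the fusion construction. The closed form is stated in sec.~3
and proven in sec.~4. In sec.~5 we obtain the reduction at roots of unity and the
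functional equations which follow from it. In sec.~6 we apply these results to
the representations of Sklyanin. The theta function identities which we need are
collected in the appendix.

\section{The fusion construction}

Let $H$ and $\Theta$ be Jacobi's theta functions, with a nome which may be
complex, and let $h(v)=\Theta(0)\Theta(v)H(v)$. Throughout we write
\begin{equation}
k=j-1,\qquad \lambda=2\eta,\qquad w=v-\eta,\qquad w_n=w+n\lambda .
\end{equation}
The Boltzmann weights form four $2\times2$ matrices $W(\mu,\nu)(v)$, with
$\mu,\nu=\pm1$ and with rows and columns labelled by $0,1$. Two of them are
\begin{align}
W(+,+)&=\Theta(\lambda)\begin{pmatrix}\Theta(w)H(w_1)&0\\0&H(w)\Theta(w_1)\end{pmatrix},
\nonumber\\
W(+,-)&=H(\lambda)\begin{pmatrix}0&H(w)H(w_1)\\ \Theta(w)\Theta(w_1)&0\end{pmatrix},
\end{align}
and the others follow from $W(-\mu,-\nu)=\sigma^xW(\mu,\nu)\sigma^x$.

The fusion matrix $R^{(j)}(\mu,\nu)(v)$ is the restriction to symmetric tensors of
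\begin{equation}
\frac{\sum_{\nu_1,\dots,\nu_{k-1}}W(\mu,\nu_1)(v)\otimes W(\nu_1,\nu_2)(v+\lambda)
\otimes\cdots\otimes W(\nu_{k-1},\nu)(v+(k-1)\lambda)}
{h(w_1)h(w_2)\cdots h(w_{k-1})}.
\label{fusion}
\end{equation}
Explicitly, for $0\leq m,n\leq k$ the element $R^{(j)}(\mu,\nu)_{mn}$ is obtained
by taking any row of (\ref{fusion}) whose label contains $m$ ones and summing over
the columns whose labels contain $n$ ones. This is the basis used in
ref.~\cite{fm}. We set $R^{(1)}(\mu,\nu)=h(w)\delta_{\mu\nu}$. For a chain of $N$
sites
\begin{equation}
T^{(j)}(v)|_{\mu,\nu}={\rm Tr}\,R^{(j)}(\mu_1,\nu_1)(v)\cdots R^{(j)}(\mu_N,\nu_N)(v).
\label{transfer}
\end{equation}

Let $V_j$ be the space of homogeneous polynomials of degree $k$ in $X_0=X$ and
$X_1=Y$. We define operators on $V_j$ by
\begin{equation}
\cR_{\mu\nu}\,X^{k-m}Y^m=\sum_{n=0}^kR^{(j)}(\mu,\nu)_{mn}\,X^{k-n}Y^n ,
\end{equation}
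and we identify each $f\in V_j$ with the function of $x$ obtained by setting
\begin{equation}
X=H(x),\qquad Y=\Theta(x).
\end{equation}
The $\cR_{\mu\nu}$ then become Sklyanin's difference operators
\cite{sk,has,cds}. We rederive this known fact in order to fix the normalization.

Put $\psi_+=H$ and $\psi_-=\Theta$. For $\epsilon=\pm1$ and $y=x+\epsilon w_1$
Baxter's propagation through a vertex \cite{bax73} reads
\begin{equation}
\sum_{\nu,\beta}W(\mu,\nu)_{\alpha\beta}\,\psi_\nu(y)X_\beta(x)
=h(w_1)\,\psi_\mu(x+\epsilon w)X_\alpha(x+\epsilon\lambda).
\label{prop}
\end{equation}
The components $(\mu,\alpha)=(-,1)$ and $(+,0)$ are (\ref{ad1}) and (\ref{ad2})
with $(y_1,y_2,z_1,z_2)=(x,-y,-\epsilon\lambda,-\epsilon w)$. The components
$(+,1)$ and $(-,0)$ are (\ref{ad2}) with $(y,-\epsilon w,x,\epsilon\lambda)$ and
with $(y,-\epsilon\lambda,x,\epsilon w)$.

Applying (\ref{prop}) to the factors of (\ref{fusion}) from right to left we find
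\begin{equation}
\sum_\nu(\cR_{\mu\nu}f)(x)\,\psi_\nu(x+\epsilon w_k)
=h(w_k)\,\psi_\mu(x+\epsilon w)f(x+\epsilon\lambda).
\end{equation}
These are two linear equations for $\cR_{\mu+}f$ and $\cR_{\mu-}f$. By
(\ref{four}) with $(s_1,\dots,s_4)=(w_k,0,0,-w_k)$ their determinant is
$h(w_k)H(2x)/XY$, and therefore
\begin{equation}
(\cR_{\mu\nu}f)(x)=\frac{\nu XY}{H(2x)}\sum_{\epsilon=\pm1}\epsilon\,
\psi_\mu(x+\epsilon w)\,\psi_{-\nu}(x-\epsilon w_k)\,f(x+\epsilon\lambda).
\label{diff}
\end{equation}
This formula also holds for $k=0$. It confirms that the choice of row in
(\ref{fusion}) is immaterial.

\section{Explicit fusion matrices for all $j$}

For integers $n$ and $i\geq0$ we use the notation
\begin{align}
[n]&=H(n\lambda),& [n]_i&=[n][n+2]\cdots[n+2i-2],\nonumber\\
\an{n}&=\Theta(n\lambda),& \an{n}_i&=\an{n}\an{n+2}\cdots\an{n+2i-2}.
\end{align}
From now on we assume that
\begin{equation}
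\an{n}\neq0\quad\text{for all integers }n.
\label{assume}
\end{equation}
This holds whenever $\eta/K$ is real, and in particular at (\ref{root}).

\subsection{The similarity transformation}

A bar will denote the interchange of $X$ and $Y$. Define
\begin{equation}
u_n=\frac{\an{n}^2X^2-[n]^2Y^2}{\an{0}^2}.
\end{equation}
By (\ref{ad1}) and (\ref{ad2})
\begin{equation}
u_n=H(x+n\lambda)H(x-n\lambda),\qquad
\bar u_n=\Theta(x+n\lambda)\Theta(x-n\lambda).
\label{uprod}
\end{equation}
For $a\geq0$, with $\sigma\in\{0,1\}$ the parity of $a$, we define two polynomials
of degree $a$,
\begin{equation}
G_a=X^\sigma u_\sigma u_{\sigma+2}\cdots u_{a-2},\qquad
E_a=X^\sigma u_{\sigma+1}u_{\sigma+3}\cdots u_{a-1},
\label{GE}
\end{equation}
and for $0\leq m\leq k$ we set
\begin{equation}
g_m=G_{k-m}\bar G_m,\qquad e_m=E_{k-m}\bar E_m .
\end{equation}
The $G_a$ are elliptic analogues of the classical central factorials.
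Trigonometric products of the type $E_a$ occur in ref.~\cite{iz}.

Both the $g_m$ and the $e_m$ are bases of $V_j$, by the argument of
ref.~\cite{ros}. It is enough to consider one parity of $m$ at a time. After a
common monomial is removed, the polynomials in question have the form
\[
(u_pu_{p+2}\cdots u_{p+2i-2})(\bar u_t\bar u_{t+2}\cdots\bar u_{t+2l-2})
\]
with $p$, $t$ and $i+l$ fixed. At $x=p\lambda$ all of them vanish except the one
with $i=0$, which is nonzero by (\ref{assume}). That one therefore cannot occur in
a linear relation. We divide by $u_p$ and repeat.

It follows that the matrix $M_j$ defined by
\begin{equation}
g_m=\sum_{n=0}^k(M_j)_{mn}X^{k-n}Y^n
\end{equation}
is invertible. It does not depend on $v$. The transformed matrices
\begin{equation}
\tR^{(j)}(\mu,\nu)(v)=M_jR^{(j)}(\mu,\nu)(v)M_j^{-1}
\end{equation}
are characterized by $\cR_{\mu\nu}g_m=\sum_n\tR^{(j)}(\mu,\nu)_{mn}\,g_n$.

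\subsection{The matrices $\tR^{(j)}(\mu,\nu)(v)$}

We need three kinds of finite products. For all integers $n$ define $\Gamma(n)$
and $\Pi(n)$ by
\begin{equation}
\Gamma(0)=\Gamma(1)=1,\qquad\Gamma(n+2)=\an{n}\Gamma(n),\qquad
\Pi(n)=\Gamma(n)\Gamma(n+1),
\end{equation}
so that $\Pi(n)=\an{0}\an{1}\cdots\an{n-1}$ for $n\geq0$. For $a=a'+2i$ with
$a',i\geq0$ define
\begin{equation}
\beta(a,a')=(-1)^i\,\frac{[-1]_i}{[2]_i}\,[a'+1][a'+2]\cdots[a].
\label{beta}
\end{equation}

The function $\beta(a,a')$ is entire in $\eta$. Indeed, suppose that $d$ is the
least positive integer with $[2d]=0$. Then $[2]_i$ vanishes to order
$\lfloor i/d\rfloor$. The numerator contains $[2t]$ for $i$ consecutive positive
integers $t$, and so it vanishes to at least the same order.

\vspace{.1in}
\noindent{\bf THEOREM 1}
\vspace{.05in}

{\it For every $j\geq1$ and $0\leq m,n\leq k=j-1$
\begin{align}
\tR^{(j)}(+,+)(v)_{mn}&=C_{mn}\,\Theta(w_n)H(w_{k-n}),\label{rpp}\\
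\tR^{(j)}(+,-)(v)_{mn}&=B^-_{mn}\,\Theta(w_n)\Theta(w_{k-n})
+B^+_{mn}\,H(w_n)H(w_{k-n}).\label{rpm}
\end{align}
The matrices $\tR^{(j)}(-,-)$ and $\tR^{(j)}(-,+)$ are obtained from these by
interchanging $H$ and $\Theta$ in the factors which depend on $v$. The elements of
$B^\pm$ vanish except for
\begin{equation}
B^-_{m,m-1}=\frac{[m]\an{m}}{\an{k-2m}},\qquad
B^+_{m,m+1}=\frac{[k-m]\an{k-m}}{\an{k-2m}}.
\label{B}
\end{equation}
The matrix $C$ is invertible and satisfies $C_{mn}=C_{k-m,k-n}$. Its elements
vanish for $m-n$ odd, and for $m-n$ even
\begin{align}
C_{mn}=\an{k-2n}\sum_l&\an{k-2l-1}\,\beta(m,l)\,\beta(k-l,k-n)\,
\frac{\Pi(k-m+1)\Pi(l+2)}{\Pi(k-l)\Pi(n+1)}\nonumber\\
&\times\frac{\Gamma(k-m-l-1)\,\Gamma(l+n-k)}{\Gamma(k-m-l+2)\,\Gamma(l+n-k+3)},
\label{C}
\end{align}
where the sum is over $0\leq l\leq\min(m,n)$ with $l\equiv m\pmod 2$.}

\subsection{Comments}

For $j=3$ the $g_m$ are the monomials. For $j=4$ and $j=5$ they are
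\begin{equation}
Xu_1,\ X^2Y,\ XY^2,\ Y\bar u_1\qquad\text{and}\qquad
X^2u_2,\ XYu_1,\ X^2Y^2,\ XY\bar u_1,\ Y^2\bar u_2 .
\end{equation}
Up to the normalization of each polynomial, their coefficients are the rows of the
matrices $M_4$ and $M_5$ in sec.~5 of ref.~\cite{fm}. Thus Theorem 1 is the
continuation of the form found there.

The sum (\ref{C}) has one term when $\min(m,n)\leq1$. By the symmetry of $C$ the
element $C_{mn}$ is therefore a product whenever one of $m,n,k-m,k-n$ is at most
1. For $j\leq5$ this covers every element except the central one for $j=5$,
\begin{equation}
C_{22}=\frac{\an{2}\an{3}}{\an{1}}+\frac{[1]^3[3][4]}{[2]\an{2}^3}.
\end{equation}
This explains why exactly one coefficient in ref.~\cite{fm} did not factor.

For $j=5$ we also find $C_{04}=C_{40}=-[1]^3[3]/(\an{0}\an{2}^2)$. This element is
printed with the opposite sign in the preprint of ref.~\cite{fm}, but the minus
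sign follows as well from the matrices $R^{(5)}(+,+)$ and $M_5$ given there.

\section{Proof of Theorem 1}

Both sides of (\ref{rpp}) and (\ref{rpm}) are continuous in $\eta$ at every point
where (\ref{assume}) holds, so we may take $\eta$ to be generic.

By (\ref{uprod}) the polynomial $E_a$ is a product of theta functions centered at
$x$,
\begin{equation}
E_a(x)=\prod_{i=1}^aH(x+(a+1-2i)\lambda).
\label{string}
\end{equation}
We put $E_{-1}=1/E_1$ and $E_{-2}=1/E_2$. Then $G_a=XE_{a-1}$ and
$E_a=u_{a-1}E_{a-2}$ for $a\geq0$, and for $a\geq-1$
\begin{equation}
E_a(x+\epsilon\lambda)=E_{a-1}(x)H(x+\epsilon a\lambda).
\label{shift}
\end{equation}
The barred polynomials obey the same relations with $\Theta$ in place of $H$.

\subsection{Computation of $\tR^{(j)}(+,-)$}

Set $y=(k-m-1)\lambda$ and $z=(m-1)\lambda$, so that $w_k=w+y+z+2\lambda$. From
(\ref{diff}) and (\ref{shift})
\begin{equation}
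\cR_{+-}g_m=XYE_{k-m-2}\bar E_{m-2}\,\frac{P(-x)-P(x)}{H(2x)},
\label{step}
\end{equation}
where
\begin{equation}
P(x)=H(x+w)H(x-w_k)H(x+\lambda)\Theta(x+\lambda)H(x+y)\Theta(x+z).
\end{equation}
The six shifts in $P$ add up to zero. By the appendix the quotient in
(\ref{step}) is a linear combination of $X^2$ and $Y^2$. Regarding $y$ and $z$ for
the moment as generic variables, we may therefore write
\begin{equation}
\frac{P(-x)-P(x)}{H(2x)}=A^-H(x+y)H(x-y)+A^+\Theta(x+z)\Theta(x-z).
\label{six}
\end{equation}

Since $P(-y)=0$, setting $x=y$ gives
\begin{equation}
A^+=\frac{H(y+\lambda)\Theta(y+\lambda)}{\Theta(y-z)}\,H(w+y)H(w_k-y).
\end{equation}
By (\ref{half}) the shift $x\to x+iK'$ interchanges $H$ and $\Theta$ in $P$ and on
the right of (\ref{six}), and it changes the relative sign of the two sides.
Setting $x=z$ after this shift gives
\begin{equation}
A^-=\frac{H(z+\lambda)\Theta(z+\lambda)}{\Theta(y-z)}\,\Theta(w+z)\Theta(w_k-z).
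\end{equation}
By continuity (\ref{six}) holds with these coefficients at our values of $y$ and
$z$.

The two products on the right of (\ref{six}) are now $u_{k-m-1}$ and
$\bar u_{m-1}$, and hence
\begin{equation}
\cR_{+-}g_m=A^-XYE_{k-m}\bar E_{m-2}+A^+XYE_{k-m-2}\bar E_m
=A^-g_{m-1}+A^+g_{m+1}.
\end{equation}
Here $A^-=0$ for $m=0$ and $A^+=0$ for $m=k$. This proves (\ref{rpm}) and
(\ref{B}).

\subsection{Computation of $\tR^{(j)}(+,+)$}

We apply $\cR_{++}$ to the other basis. From (\ref{diff}) and (\ref{shift})
\begin{equation}
\cR_{++}e_n=\frac{g_n}{H(2x)}\sum_{\epsilon=\pm1}\epsilon\,H(x+\epsilon w)
H(x+\epsilon(k-n)\lambda)\Theta(x+\epsilon n\lambda)\Theta(x-\epsilon w_k).
\end{equation}
The sum is evaluated by (\ref{four}), with the result
\begin{equation}
\cR_{++}e_n=\an{k}\,\Theta(w_n)H(w_{k-n})\,g_n .
\end{equation}
Thus (\ref{rpp}) holds if $C$ is defined by the change of basis
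\begin{equation}
\an{k}\,g_m=\sum_{n=0}^kC_{mn}\,e_n .
\label{conn}
\end{equation}
This matrix is invertible. By parity in $Y$ its elements vanish for $m-n$ odd.

Since $\bar g_m=g_{k-m}$ and $\bar e_n=e_{k-n}$ we have $C_{mn}=C_{k-m,k-n}$. In
the same way the spin reversal symmetry of the weights gives
$\tR^{(j)}(-\mu,-\nu)_{mn}=\tR^{(j)}(\mu,\nu)_{k-m,k-n}$. Because
$B^\mp_{k-m,k-n}=B^\pm_{mn}$, this is the interchange rule of the theorem.

\subsection{Computation of $C$}

Rosengren \cite{ros} showed that connection coefficients of the type (\ref{conn})
are the elliptic $6j$-symbols of Frenkel and Turaev \cite{ft}. He computed them by
two applications of an elliptic binomial theorem, and we follow his method. In our
notation the binomial theorem states that for integers $c,p,t$
\begin{equation}
u_cu_{c+2}\cdots u_{c+2n-2}=\sum_{i+l=n}b(i,l)\,
(\bar u_p\bar u_{p+2}\cdots\bar u_{p+2i-2})(u_tu_{t+2}\cdots u_{t+2l-2}),
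\label{binom}
\end{equation}
where, with $n=i+l$,
\begin{equation}
b(i,l)=(-1)^i\frac{[2]_n}{[2]_i[2]_l}\,
\frac{[c-t]_i\,[c+t+2l]_i\,\an{c-p}_l\,\an{c+p+2i}_l}
{\an{p-t-2l}_i\,\an{t-p-2i}_l\,\an{p+t}_n}.
\label{bcoef}
\end{equation}

For completeness we give the induction. The case $n=1$ is
\begin{equation}
\an{p+t}\an{p-t}\,u_c=[t+c][t-c]\,\bar u_p+\an{p+c}\an{p-c}\,u_t .
\label{three}
\end{equation}
Both sides are linear in $X^2$ and $Y^2$, so it is enough to check this at
$x=t\lambda$ and to check its barred version at $x=p\lambda$. Both checks are
immediate from (\ref{uprod}).

If we multiply the case $n-1$ by $u_{c+2n-2}$ and use (\ref{three}) in each term,
we see that it remains to verify
\begin{align}
\an{p+t+2n-2}\,b(i,l)={}&
\frac{[c+t+2l+2n-2][t-c-2i+2]}{\an{p-t+2i-2l-2}}\,b(i-1,l)\nonumber\\
&+\frac{\an{c+p+2i+2n-2}\an{p-c-2l+2}}{\an{p-t+2i-2l+2}}\,b(i,l-1),
\end{align}
where $b(-1,l)=b(i,-1)=0$. We insert (\ref{bcoef}), cancel common factors and put
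$f=c+t-2$ and $d=p-t$. The recursion becomes
\begin{align}
&[2n][f+2n]\an{d+2i-2l}\an{f+d+2n}-[2l][f+2l]\an{d-2l}\an{f+d+2i+2n}\nonumber\\
&\qquad=[2i][f+2l+2n]\an{d+2i}\an{f+d+2i}.
\end{align}
This is (\ref{four}) with $x=i\lambda$ and
$(s_1,s_2,s_3)=(i+2l,\ f+i+2l,\ d+i-2l)\lambda$, and so (\ref{binom}) is proven.

We now take $c=\sigma\in\{0,1\}$ and $t=\sigma+1$, and write $a=\sigma+2n$,
$a'=\sigma+2l$ and $p'=p+a-a'$. Then (\ref{binom}) becomes
\begin{equation}
G_a=\sum_{a'}\gamma(a,a';p)\,E_{a'}\,\bar u_p\bar u_{p+2}\cdots\bar u_{p'-2},
\label{expand}
\end{equation}
where $a'=a,a-2,\dots,\sigma$ and $\gamma(a,a';p)=b(i,l)$. For both values of
$\sigma$ the sign and the square brackets in (\ref{bcoef}) combine to
$\beta(a,a')$. Since $\Theta$ is even, the angle brackets are
\begin{gather}
\an{c-p}_l=\frac{\Gamma(p+2-\sigma)}{\Gamma(p-a'+2)},\quad
\an{c+p+2i}_l=\frac{\Gamma(p+a)}{\Gamma(p'+\sigma)},\quad
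\an{p+t}_n=\frac{\Gamma(p+a+1)}{\Gamma(p+1+\sigma)},\nonumber\\
\an{p-t-2l}_i=\frac{\Gamma(p'-a'-1)}{\Gamma(p-a'-1)},\quad
\an{t-p-2i}_l=\frac{\Gamma(p'+1-\sigma)}{\Gamma(p'-a'+1)}.
\end{gather}
The four factors which contain $\sigma$ combine to $\Pi(p+1)/\Pi(p')$, and thus
\begin{equation}
\gamma(a,a';p)=\beta(a,a')\,\an{p'-a'-1}\,\frac{\Pi(p+1)}{\Pi(p')}\,
\frac{\Gamma(p-a'-1)\,\Gamma(p+a)}{\Gamma(p-a'+2)\,\Gamma(p+a+1)}.
\label{gamma}
\end{equation}

Finally we use the barred version of (\ref{expand}) with $p=k-m$, and then
(\ref{expand}) itself with $p=l+1$. By (\ref{GE}) this gives
\begin{equation}
g_m=\sum_l\gamma(m,l;k-m)\,G_{k-l}\bar E_l,\qquad
G_{k-l}\bar E_l=\sum_n\gamma(k-l,k-n;l+1)\,e_n .
\end{equation}
Comparison with (\ref{conn}) shows that
\begin{equation}
C_{mn}=\an{k}\sum_l\gamma(m,l;k-m)\,\gamma(k-l,k-n;l+1).
\end{equation}
When (\ref{gamma}) is inserted the factors which depend only on $k$ cancel, because
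$\an{k}\Gamma(k)=\Gamma(k+2)$. What remains is (\ref{C}), and Theorem 1 is proven.

\section{Reduction at roots of unity}

In this section (\ref{root}) holds and $\omega=(-1)^{m_1}$. Then
\begin{equation}
H(x+L\lambda)=\omega H(x),\qquad\Theta(x+L\lambda)=\Theta(x),
\label{per}
\end{equation}
and $[n]=0$ if and only if $L$ divides $n$. We write
\begin{equation}
j=sL+r,\qquad s\geq0,\qquad1\leq r\leq L,
\end{equation}
and let $I$ be the set of indices $0\leq m\leq k$ whose remainder modulo $L$ is
less than $r$. There are $(s+1)r$ indices in $I$ and $s(L-r)$ outside it.

\vspace{.1in}
\noindent{\bf THEOREM 2}
\vspace{.05in}

{\it The matrices of Theorem 1 are block triangular:
\begin{equation}
\tR^{(j)}(\mu,\nu)(v)_{mn}=0\qquad\text{for }m\in I,\ n\notin I.
\label{tri}
\end{equation}
By similarity transformations independent of $\mu$, $\nu$ and $v$, the diagonal
blocks with indices inside and outside $I$ become respectively
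\begin{equation}
\nu^{m_1s}\bigoplus_{i=0}^{s}\omega^i\,\tR^{(r)}(\mu,\nu)(v)
\qquad\text{and}\qquad
\nu^{m_1(s-1)}\bigoplus_{i=0}^{s-1}\omega^i\,\tR^{(L-r)}(\mu,\nu)(v+2r\eta).
\label{blocks}
\end{equation}
For $s=1$ the second transformation is diagonal: for $0\leq m,n<L-r$
\begin{equation}
\tR^{(L+r)}(\mu,\nu)(v)_{m+r,n+r}=\frac{\kappa_m}{\kappa_n}\,
\tR^{(L-r)}(\mu,\nu)(v+2r\eta)_{mn},\qquad
\kappa_m=\prod_{t=1}^r[m+t]\an{m+t}.
\label{middle}
\end{equation}}

The reductions of ref.~\cite{fm} are the cases $s=r=1$ with $L=2,3,4$. We first
prove (\ref{middle}) directly from Theorem 1. The remaining two steps are modelled
on the Frobenius map for quantum groups at roots of unity \cite{lus}.

\subsection{Proof of (\ref{middle})}

In this subsection we put $k=L-r-1$, so that the two orders belong to the degrees
$k+2r$ and $k$. The factors which depend on $v$ are the same on both sides of
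(\ref{middle}). We therefore need only compare the matrices $B^\pm$ and $C$.

Write $\kappa_m=\rho_m\chi_m$ with $\rho_m=\prod_{t=1}^r[m+t]$ and
$\chi_m=\prod_{t=1}^r\an{m+t}$. These are nonzero for $0\leq m\leq k$. From
$[L-t]=-\omega[t]$ and $\an{L-t}=\an{t}$ we have for every integer $m$
\begin{equation}
\rho_{k-m}=(-\omega)^r\rho_m,\qquad\chi_{k-m}=\chi_m .
\label{refl}
\end{equation}

Consider the substitution $(k,m,n)\to(k+2r,m+r,n+r)$. It multiplies the two
elements (\ref{B}) by
\begin{align}
\frac{[m+r]\an{m+r}}{[m]\an{m}}&=\frac{\kappa_m}{\kappa_{m-1}},\nonumber\\
\frac{[k-m+r]\an{k-m+r}}{[k-m]\an{k-m}}
&=\frac{[m+1]\an{m+1}}{[m+r+1]\an{m+r+1}}=\frac{\kappa_m}{\kappa_{m+1}},
\end{align}
as required.

In the sum (\ref{C}) for the order $L+r$ every denominator $[2]_i$ has $2i<L$ and
is nonzero. The terms with $l<r$ vanish, because the numerator of
$\beta(k+2r-l,k+r-n)$ then contains $[L]$. In the other terms we replace $l$ by
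$l+r$ and compare with the term $l$ for the order $L-r$. The two explicit angle
brackets and the four $\Gamma$'s are unchanged. The two $\beta$'s and the four
$\Pi$'s are multiplied by
\begin{equation}
\frac{\rho_m}{\rho_l}\cdot\frac{\rho_{k-l}}{\rho_{k-n}}\cdot
\frac{\chi_{k-m}\,\chi_{l+1}}{\chi_{k-l-1}\,\chi_n}.
\end{equation}
By (\ref{refl}) this equals $\kappa_m/\kappa_n$ for every $l$, which proves
(\ref{middle}).

\subsection{Polynomials of degree $L$}

Let $\cF$ be the two dimensional space spanned by $E_L$ and $\bar E_L$. It is the
counterpart of the two dimensional space of ref.~\cite{bj}. From (\ref{shift}) and
(\ref{per})
\begin{equation}
E_L(x\pm\lambda)=\omega G_L(x),\qquad\bar E_L(x\pm\lambda)=\bar G_L(x).
\label{EL}
\end{equation}

We claim that $G_L$ and $\bar G_L$ lie in $\cF$. For odd $L$ the relation
$u_{L-n}=u_n$ gives $G_L=E_L$. For even $L$ we use (\ref{expand}) with $a=L$ and
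$p=1$. For $0<a'<L$ the numerator of $\beta(L,a')$ contains $[L]$ and its
denominator is nonzero. Only the two end terms survive, so that with constants
$c_0$ and $c_1$
\begin{equation}
G_L=c_0E_L+c_1\bar E_L,\qquad\bar G_L=c_1E_L+c_0\bar E_L .
\end{equation}

It follows that
\begin{equation}
(J\phi)(x)=\phi(x+\lambda)=\phi(x-\lambda)
\end{equation}
defines a linear map of $\cF$ with $J^2=1$. For odd $L$ its matrix is
${\rm diag}(\omega,1)$. For even $L$ we have $\omega=-1$, and its trace is
$-c_0+c_0=0$. In both cases $\cF$ has a basis $\phi_0,\phi_1$ with
\begin{equation}
J\phi_0=\phi_0,\qquad J\phi_1=\omega\phi_1 .
\end{equation}

Replacing $k$ by $k+L$ in (\ref{diff}) multiplies
$\psi_{-\nu}(x-\epsilon w_k)$ by $\nu^{m_1}$. Hence for $\phi\in\cF$ and every
homogeneous polynomial $f$
\begin{equation}
\cR_{\mu\nu}(\phi f)=\nu^{m_1}(J\phi)\,\cR_{\mu\nu}f .
\label{frob}
\end{equation}
Furthermore (\ref{string}) gives, for $a\geq0$,
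\[
E_{a+L}(x)=E_a(x+L\lambda)E_L(x-a\lambda)=\omega^aE_a(x)\,(J^aE_L)(x).
\]
Multiplying by $X$, recalling that $G_L\in\cF$, and treating the barred polynomials
in the same way, we obtain
\begin{equation}
G_{a+L}\in\cF\,G_a,\qquad\bar G_{a+L}\in\cF\,\bar G_a\qquad(a\geq0).
\label{GL}
\end{equation}

\subsection{Proof of (\ref{tri}) and (\ref{blocks})}

We write $g^{(j)}_m$ when the order must be shown. Consider the following two
families in $V_j$:
\begin{align}
&\phi_0^{s-i}\phi_1^i\,g^{(r)}_c,&&0\leq i\leq s,\quad0\leq c<r,\label{fam1}\\
&\phi_0^{s-1-i}\phi_1^i\,g^{(L+r)}_c,&&0\leq i<s,\quad r\leq c<L.\label{fam2}
\end{align}
Let $m=tL+c$ with $0\leq c<L$. If $c<r$ then $k-m=(s-t)L+(r-1-c)$, and (\ref{GL})
shows that $g^{(j)}_m$ is in the span of (\ref{fam1}). If $c\geq r$ then
$k-m=(s-1-t)L+(L+r-1-c)$, and $g^{(j)}_m$ is in the span of (\ref{fam2}).

The two families have $(s+1)r$ and $s(L-r)$ members, and the $g^{(j)}_m$ are
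linearly independent. Therefore (\ref{fam1}) is a basis of the span $U_j$ of the
$g^{(j)}_m$ with $m\in I$, and (\ref{fam2}) is a basis of the span of the
remaining $g^{(j)}_m$.

By (\ref{frob})
\begin{equation}
\cR_{\mu\nu}\bigl(\phi_0^{s-i}\phi_1^ig^{(r)}_c\bigr)
=\nu^{m_1s}\omega^i\,\phi_0^{s-i}\phi_1^i\,\cR_{\mu\nu}g^{(r)}_c .
\end{equation}
Thus $U_j$ is invariant, which is (\ref{tri}), and the action on $U_j$ is the first
direct sum in (\ref{blocks}).

The same computation applies to (\ref{fam2}), with $s-1$ in place of $s$. The part
of $\cR_{\mu\nu}g^{(L+r)}_c$ which lies in $U_{L+r}$ is carried into $U_j$ by the
factor $\phi_0^{s-1-i}\phi_1^i$. The rest is given by (\ref{middle}). This yields
the second direct sum, and Theorem 2 is proven.

\subsection{The functional equations}

Only the diagonal blocks contribute to the trace (\ref{transfer}). With
$S=\prod_{i=1}^N\sigma^z_i$ and $T^{(0)}=0$ we obtain from (\ref{blocks})
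\begin{equation}
T^{(sL+r)}(v)=\Bigl(\sum_{i=0}^s\omega^{iN}\Bigr)T^{(r)}(v)S^{m_1s}
+\Bigl(\sum_{i=0}^{s-1}\omega^{iN}\Bigr)T^{(L-r)}(v+2r\eta)S^{m_1(s-1)},
\label{funall}
\end{equation}
and in particular
\begin{equation}
T^{(L+1)}(v)=\bigl(1+(-1)^{m_1N}\bigr)h^N(v-\eta)S^{m_1}+T^{(L-1)}(v+2\eta).
\label{fun}
\end{equation}

Relations of this type were obtained in refs.~\cite{fm,roan,bm} from an invertible
$Q$ matrix or from a solution of the scalar $TQ$ equation. Here they follow as
matrix identities for all $N$, $L$ and $m_1$ with no such hypothesis. Equation
(\ref{fun}) agrees with ref.~\cite{fm} when $m_1$ is odd or $N$ is even. For $m_1$
even and $N$ odd, where Baxter's 1972 construction of $Q$ fails \cite{fm1}, the
coefficient is 2 rather than $1+(-1)^N=0$. Since our similarity transformations do
not depend on $v$, (\ref{funall}) also holds when $v$ is shifted by a different
constant at each site.

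\section{Comparison with Sklyanin}

The matrices $R^{(j)}(\mu,\nu)(v)$ are linear combinations of four constant
matrices which represent the generators of Sklyanin's algebra \cite{sk,has,cds}.
In the normalization of sec.~6 of ref.~\cite{fm}, and in our basis, these are
\begin{equation}
S_{0,3}=\frac{\tR^{(j)}(+,+)\pm\tR^{(j)}(-,-)}{h(2\eta)},\qquad
S_{1,2}=\frac{\tR^{(j)}(+,-)\pm\tR^{(j)}(-,+)}{h(2\eta)},
\end{equation}
evaluated at $v=(3-j)\eta$. Theorem 1 thus gives the generators explicitly for
every spin, with $S_1$ and $S_2$ tridiagonal.

The irreducible representations of the algebra are studied in ref.~\cite{ss} for
generic $\eta$, where the irreducibility in (a) below is known, and in
refs.~\cite{smith,wwy} at roots of unity. For $j>L$ the fusion representation is
reducible, and the explicit form shows whether it splits.

\vspace{.1in}
\noindent{\bf THEOREM 3}
\vspace{.05in}

{\it (a) Suppose that $[n]\neq0$ for $1\leq n<j$. Then the representation of order
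$j$ is irreducible. Moreover, up to permuting and rescaling the basis,
$\tR^{(j)}$ is the only constant similarity transform of $R^{(j)}$ in which each
column of the $(+,+)$ matrix is a constant vector times one function of $v$.

(b) Suppose that (\ref{root}) holds and $j=sL+r>L$. If $r=L$, the representation
is a direct sum of $s+1$ irreducible ones. If $r<L$, its composition factors are
the $2s+1$ summands in (\ref{blocks}), and only scalar matrices commute with it.
In particular it is then indecomposable.}

\vspace{.1in}

To prove this let $\cA$ be the algebra with unit generated by all the
$\tR^{(j)}(\mu,\nu)(v)$. By Theorem 1, $\tR^{(j)}(+,+)(v)=CD(v)$, where $C$ is
invertible and $D$ is diagonal with elements $D_n=\Theta(w_n)H(w_{k-n})$. The
inverse of a matrix is a polynomial in that matrix, so $\cA$ contains
$D(v_0)^{-1}D(v)$ for generic $v_0$.

At $w=(n-k)\lambda$ we have $D_{n'}=\an{n+n'-k}[n-n']$. Hence $D_n$ and $D_{n'}$
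are not proportional if $[n-n']\neq0$. On the other hand $D_{n+L}=\omega D_n$ when
(\ref{root}) holds. For generic $v$ the spectral projectors $P_c$ of
$D(v_0)^{-1}D(v)$ therefore project on the single indices $c$ in case (a), and on
the residue classes $c$ modulo $L$ in case (b). These projectors belong to $\cA$.
Furthermore
\begin{equation}
\tR^{(j)}(+,-)P_c=\Theta(w_c)\Theta(w_{k-c})\,B^-P_c+H(w_c)H(w_{k-c})\,B^+P_c .
\end{equation}
The two functions of $v$ are linearly independent, since only the second vanishes
at $w_c=0$. It follows that $B^-$ and $B^+$ belong to $\cA$.

In case (a) all the elements (\ref{B}) are nonzero, so the $P_c$ and $B^\pm$
generate the full matrix algebra. Suppose now that
$Z\tR^{(j)}(+,+)(v)Z^{-1}$ is a constant matrix times a diagonal one. Then
$ZD(v_0)^{-1}D(v)Z^{-1}$ is diagonal. Its eigenvalues are distinct for generic $v$,
so $Z$ is a permutation matrix times a diagonal matrix. This proves (a).

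In case (b) the summands in (\ref{blocks}) are irreducible by (a). For $r=L$ there
are no indices outside $I$, and the assertion follows from Theorem 2.

Let $r<L$, and let $Z$ commute with $\cA$. We identify $g_m$ with the $m$th unit
row vector and let matrices act from the right. Then $Z$ preserves the span
$\Lambda_c$ of the $g_m$ with $m\equiv c\pmod L$. By (\ref{B}), $B^-_{m,m-1}$
vanishes only for $m\equiv0$, and $B^+_{m,m+1}$ only for $m\equiv r-1$. Hence, up
to nonzero factors,
\begin{equation}
(B^-)^{L-1}:\ g_{tL+L-1}\mapsto g_{tL},\qquad
B^+:\ g_{tL+L-1}\mapsto g_{(t+1)L}\qquad(0\leq t<s).
\end{equation}
We remove these factors by rescaling $g_{L-1},g_L,g_{2L-1},g_{2L},\dots$ in turn.

The two maps now form one of Kronecker's singular pencils. We may identify
$\Lambda_{L-1}$ and $\Lambda_0$ with the polynomials in a variable $\xi$ of degree
at most $s-1$ and at most $s$, in such a way that the first map is the inclusion
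and the second is multiplication by $\xi$. Since $Z$ commutes with both maps, it
sends $\xi^t$ to $\xi^tp(\xi)$ for $0\leq t\leq s$, where $p$ is the image of 1.
The case $t=s$ forces $p$ to be a constant, so $Z$ is a scalar on $\Lambda_0$.

Finally, for $0\leq c<L$ the map $(B^-)^c$ from $\Lambda_c$ to $\Lambda_0$ is
injective and commutes with $Z$. Thus $Z$ is the same scalar on every $\Lambda_c$,
and Theorem 3 is proven.

\appendix
\section{Theta functions}

With $q=e^{-\pi K'/K}$ and $0<|q|<1$ the Jacobi functions are
\begin{align}
H(x)&=2\sum_{n=1}^\infty(-1)^{n-1}q^{(n-1/2)^2}\sin\frac{(2n-1)\pi x}{2K},\nonumber\\
\Theta(x)&=1+2\sum_{n=1}^\infty(-1)^nq^{n^2}\cos\frac{n\pi x}{K}.
\end{align}
The function $H$ is odd, with simple zeros on $2K\mathbb Z+2iK'\mathbb Z$, and
$\Theta$ is even. Under $x\to x+2K$ the function $H$ changes sign and $\Theta$ is
unchanged. Under $x\to x+2iK'$ both are multiplied by $-q^{-1}e^{-\pi ix/K}$.
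Furthermore
\begin{equation}
H(x+iK')=iq^{-1/4}e^{-\pi ix/2K}\Theta(x),\qquad
\Theta(x+iK')=iq^{-1/4}e^{-\pi ix/2K}H(x).
\label{half}
\end{equation}

For $y_1+y_2=z_1+z_2$ the addition formulas (15.4.25) and (15.4.26) of
ref.~\cite{book} are
\begin{align}
&\Theta(y_1)\Theta(y_2)\Theta(z_1)\Theta(z_2)-H(y_1)H(y_2)H(z_1)H(z_2)\nonumber\\
&\qquad=\Theta(0)\Theta(y_1+y_2)\Theta(y_1-z_1)\Theta(y_2-z_1),\label{ad1}\\
&H(y_1)H(y_2)\Theta(z_1)\Theta(z_2)-\Theta(y_1)\Theta(y_2)H(z_1)H(z_2)\nonumber\\
&\qquad=\Theta(0)\Theta(y_1+y_2)H(y_1-z_1)H(y_2-z_1).\label{ad2}
\end{align}

Let $P(x)$ be a product of $2d$ factors $H(x+s_n)$ or $\Theta(x+s_n)$, with an even
number of each kind and with $\sum_ns_n=0$. Then $P(x)-P(-x)$ is odd, has period
$2K$, and is multiplied by $(q^{-1}e^{-\pi ix/K})^{2d}$ under $x\to x+2iK'$. This
multiplier equals 1 at $x=-iK'$ and at $x=-K-iK'$. The difference therefore
vanishes at $0$, $K$, $iK'$ and $K+iK'$, and so
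\[
\frac{P(x)-P(-x)}{H(2x)}
\]
is entire. It has period $2K$ and the multiplier $(q^{-1}e^{-\pi ix/K})^{2d-4}$.

For $d=3$ the entire functions with these properties form a space of dimension
two, which is spanned by $H^2(x)$ and $\Theta^2(x)$. For $d=2$ the quotient is a
constant, which can be found by setting $x=s_1$. This gives Weierstrass's identity
in the form
\begin{align}
&\sum_{\epsilon=\pm1}\epsilon\,H(x+\epsilon s_1)H(x+\epsilon s_2)
\Theta(x+\epsilon s_3)\Theta(x+\epsilon s_4)\nonumber\\
&\qquad=H(2x)H(s_1+s_2)\Theta(s_1+s_3)\Theta(s_1+s_4),
\qquad s_1+s_2+s_3+s_4=0.
\label{four}
\end{align}

\end{document}
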